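\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\Graph}[1]{\mathcal{G}(#1)}
\newcommand{\Cover}[1]{\mathcal{D}(#1)}
\newcommand{\Cycle}[1]{\mathcal{C}(#1)}
\newcommand{\parent}{\mathsf{parent}}
\newcommand{\rot}[2]{\langle #1,#2\rangle}
\newcommand{\st}{{\ast}}
\newcommand{\p}{\mathbf{p}}

\title[Hamiltonicity of the directed $\sigma$-$\tau$ graph]
{A Short Proof of the Hamiltonicity of the Cayley Digraph Generated by
$\sigma=(1\,2\,\cdots\,n)$ and $\tau=(1\,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Williams proved that the Cayley digraph of the symmetric group with generators
$\sigma=(1\,2\,\cdots\,n)$ and $\tau=(1\,2)$ has a Hamilton path for every $n$
and a Hamilton cycle for every odd $n$. We give a short, self-contained proof.
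It uses a move-to-front rule and a single induction.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many Gray code problems ask for a Hamilton cycle in a Cayley graph (see M\"utze's
survey \cite{Mutze}). The \emph{directed $\sigma$-$\tau$ graph} $\Graph{n}$ has a
vertex for each arrangement $\p=p_1p_2\cdots p_n$ of $n$ symbols, and edges from
$\p$ to
\[
\p\sigma=p_2p_3\cdots p_np_1 \qquad\text{and}\qquad \p\tau=p_2p_1p_3\cdots p_n .
\]
Nijenhuis and Wilf \cite{NW} asked whether it has a Hamilton path. A theorem of
Rankin \cite{Rankin,Swan} rules out Hamilton cycles for even $n\ge4$, and Knuth
\cite{Knuth} listed the odd case as a research problem. Williams \cite{Williams}
answered both questions, and we give a new proof of his result:
\begin{enumerate}
\item[1.] $\Graph{n}$ has a Hamilton path for every $n\ge2$.
\item[2.] $\Graph{n}$ has a Hamilton cycle for every odd $n\ge3$.
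\end{enumerate}

The graph $\Graph{2}$ has the path $12,21$, and $\Graph{3}$ has the cycle
$123$, $231$, $312$, $132$, $321$, $213$. From now on $n\ge4$. We put $k=n-2$ and
name the symbols $0,1,\ldots,k$ and $\st$. The \emph{successor} of a symbol
$r\ne\st$ is $r^+=r+1$, except that $k^+=1$. Both results come from the following
rule.

\begin{definition}\label{def:rule}
A vertex $p_1p_2\cdots p_n$ is \emph{marked} if $p_1\ne\st$ and $p_1=r^+$, where
$r$ is the symbol that cyclically follows $\st$ in $p_2\cdots p_n$. It is
\emph{special} if $p_1=\st$ and $p_2\cdots p_n$ is a rotation of $0\,1\cdots k$.
The edge set $\Cover{n}$ consists of the $\tau$-edge into each marked vertex and
the $\sigma$-edge into each other vertex. The edge set $\Cycle{n}$ is the same,
except that special vertices are also entered by $\tau$-edges.
\end{definition}

For example, when $n=5$ the vertices $20\st13$ and $1320\st$ are marked, with
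$r=1$ and $r=3$, and the vertex $\st2301$ is special. We show that $\Cover{n}$
consists of two cycles, which join to give a Hamilton path, and that $\Cycle{n}$
is a Hamilton cycle for odd $n$.

The construction is not new: $\Cycle{n}$ is the cycle of
\cite[Definition~1]{Williams} with its symbols renamed. Williams verifies it by
counting the faces of a rotation system, which he reduces to a wheel. Sawada and
Williams \cite{SW18,SW20} later gave proofs based on shortened permutations
called seeds (we follow the account in Rytter and Zuba \cite{RZ}). Each seed
stands for $n-1$ of the $\sigma$-cycles. One determines how these families
overlap, and arranges the seeds by a parent relation and a height function. The
plan of building two cycles and then rerouting them at $n-1$ vertices is theirs.
The parent relation goes back to \cite{Williams}, and Lemma~\ref{lem:tour} is a
counterpart of the recursion for ``bunches'' of seeds in \cite{RZ}. The switching
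in Lemma~\ref{lem:cover} is classical and originates in change ringing (see
\cite{Rankin,Holroyd}).

What we contribute is the verification. We define the parent relation on the
$\sigma$-cycles themselves, which are disjoint, so there are no overlaps to
analyze. The relation is then a move-to-front rule, whose iterates can be written
down at sight. This lets us display both cycles of $\Cover{n}$ in one line and
read off the place of every special vertex. Seeds, heights, rotation systems and
counting arguments are not needed, and one cycle cover serves for both results.

Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:tours} contains the
induction, and Section~\ref{sec:Hamilton} proves the theorems. No outside result
is used.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and Necklaces}

A \emph{word} is an arrangement $w=w_1w_2\cdots w_{k+1}$ of $0,1,\ldots,k$. Every
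vertex is a rotation of $\st w$ for exactly one word $w$. We write $\rot{w}{x}$
for the rotation of $\st w$ that starts with the symbol $x$. Thus
$\rot{w}{\st}=\st w$ and $\rot{w}{w_1}=w\st$. The $n$ rotations of $\st w$ form a
cycle of $\sigma$-edges, which we call the \emph{necklace} of $w$.

\subsection{Cycle Covers}

A \emph{cycle cover} is a set of disjoint directed cycles that together contain
every vertex. Define a permutation $\gamma$ of the vertices by
\[
(p_1p_2\cdots p_n)\gamma=p_1\,p_n\,p_2\cdots p_{n-1}.
\]
In the cyclic order of the symbols, $\gamma$ moves $p_1$ one place to the left.
Note that $\p\sigma\gamma=\p\tau$.

\begin{lemma}\label{lem:cover}
Let $S$ be a set of vertices with $S\gamma=S$. Let $f_S(\p)=\p\tau$ if
$\p\sigma\in S$, and $f_S(\p)=\p\sigma$ otherwise. Then the edges $(\p,f_S(\p))$
form a cycle cover, whose $\tau$-edges are those that enter $S$.
\end{lemma}

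\begin{proof}
The map $f_S$ is $\sigma$ followed by the permutation that acts as $\gamma$ on
$S$ and fixes all other vertices. So $f_S$ is a permutation, and $f_S(\p)\in S$
exactly when $\p\sigma\in S$.
\end{proof}

In other words, a walk in this cover follows $\sigma$-edges, but whenever it is
about to enter a vertex $\mathbf{s}\in S$ it is \emph{diverted} from $\mathbf{s}$
to $\mathbf{s}\gamma$.

\section{Parents and Tours}\label{sec:tours}

This section describes $\Cover{n}$ locally. The only property of successors that
it uses is that $r^+\ne r$.

\subsection{Parents}

For a word $w$, let $\parent(w)$ be the word obtained by moving the symbol
$w_1^+$ to the front. We call $w$ a \emph{child} of $\parent(w)$, and a
\emph{descendant} of $\parent^t(w)$ for every $t\ge0$. Since $\parent(w)$ begins
with $w_1^+w_1$, a word $v$ has children only if $v_1=v_2^+$. In that case it has
exactly $k$ children $c_1(v),\ldots,c_k(v)$, where $c_j(v)$ is obtained by moving
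$v_1$ to the right until exactly $j-1$ symbols follow it. The \emph{entry} of a
word $w$ is the vertex $e(w)=\rot{w}{w_1^+}$.

\begin{lemma}\label{lem:marked}
The marked vertices in the necklace of $w$ are $e(w)$ and, if $w$ has children,
$w\st$. If $v$ has children $c_j=c_j(v)$, then $\gamma$ maps
\begin{equation}\label{eq:orbit}
v\st\;\mapsto\;e(c_1)\;\mapsto\;e(c_2)\;\mapsto\;\cdots\;\mapsto\;e(c_k)
\;\mapsto\;v\st .
\end{equation}
\end{lemma}

\begin{proof}
Consider $\rot{w}{x}$ with $x\ne\st$. The symbol $r$ of
Definition~\ref{def:rule} is $w_1$ if $x\ne w_1$, and is $w_2$ if $x=w_1$. This
gives the first claim. For the second, let $x=v_1=v_2^+$. Each $c_j$ begins with
$v_2$, so $e(c_j)=\rot{c_j}{x}$. Starting from $v\st=\rot{v}{x}$, the map
$\gamma$ moves $x$ to the left one place at a time. Passing $\st$ turns $v$ into
$c_1$, and the next $k$ steps give $c_2,\ldots,c_k,v$.
\end{proof}

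Every word is a child of its parent, so the set $M$ of marked vertices is the
union of the orbits \eqref{eq:orbit}. Hence $M\gamma=M$, and $\Cover{n}$ is the
cycle cover given by $f_M$.

\subsection{Tours}

\begin{lemma}\label{lem:tour}
Suppose $w$ is not on a cycle of the map $\parent$. Then $\Cover{n}$ contains a
path $T(w)$ that starts at $e(w)$, consists of the vertices in the necklaces of
the descendants of $w$, and is followed by the vertex $e(w)\gamma$.
\end{lemma}

\begin{proof}
The descendants of $w$ form a tree with root $w$, and none of them is on a cycle
of $\parent$. We use induction on the size of this tree. The walk from $e(w)$
follows the necklace of $w$. If $w$ has children $c_1,\ldots,c_k$, then on the
way it is diverted from $w\st$ to $e(c_1)$. By induction and \eqref{eq:orbit}, it
then runs through $T(c_1),\ldots,T(c_k)$ and arrives at $e(c_k)\gamma=w\st$,
which is where it left off. The necklace has no further marked vertex. So the
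walk completes the necklace and is then diverted from $e(w)$ to $e(w)\gamma$.
\end{proof}

We call $T(w)$ the \emph{tour} of $w$.

\section{Hamilton Paths and Cycles}\label{sec:Hamilton}

In this section, arithmetic on the symbols $1,\ldots,k$ is modulo $k$, with
values in $\{1,\ldots,k\}$. For instance, $i-1$ means $k$ when $i=1$.

\subsection{The Core}

The \emph{core} consists of the $k$ words
\[
K_i=i\;(i{-}1)\;\cdots\;(i{+}1)\;0 \qquad (1\le i\le k).
\]

\begin{lemma}\label{lem:core}
We have $\parent(K_i)=K_{i+1}$, and $\parent^k(w)$ is in the core for every word
$w$. Thus the core is the only cycle of $\parent$.
\end{lemma}

\begin{proof}
The first claim is immediate. Applying $\parent$ to $w$ a total of $k$ times
moves each of $1,\ldots,k$ to the front once, in cyclically increasing order.
This leaves them in cyclically decreasing order, followed by $0$.
\end{proof}

The first two children of $K_i$ are
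\[
L_i=c_1(K_i)=(i{-}1)\;\cdots\;(i{+}1)\;0\;i
\qquad\text{and}\qquad c_2(K_i)=K_{i-1}.
\]
Only the second is in the core, so every other child of $K_i$ has a tour. Let
$U_i$ be the concatenation of the tours of $c_3(K_i),\ldots,c_k(K_i)$, which is
empty if $k=2$. Cut the necklace of $K_i$ just before each of its two marked
vertices. This gives two paths of $\sigma$-edges,
\[
A_i=\rot{K_i}{i{+}1},\ \rot{K_i}{0},\ \rot{K_i}{\st}
\qquad\text{and}\qquad
B_i=\rot{K_i}{i},\ \ldots,\ \rot{K_i}{i{+}2},
\]
which start at $e(K_i)$ and $K_i\st$, respectively. Table~\ref{tab:five} shows
all the words for $n=5$.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}\hline
$i$ & $K_i$ & $L_i$ & other descendants of $L_i$ & $c_3(K_i)$\\ \hline\hline
$1$ & $1320$ & $3201$ & $2013,\ 2031,\ \underline{2301}$ & $3120$\\ \hline
$2$ & $2130$ & $1302$ & $3021,\ \underline{3012},\ 3102$ & $\underline{1230}$\\ \hline
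$3$ & $3210$ & $2103$ & $1032\ (0321,\ 0312,\ 0132),$ & $2310$\\
    &        &        & $1023\ (0231,\ 0213,\ \underline{0123}),\ 1203$ & \\ \hline
\end{tabular}
\medskip
\caption{The $24$ words for $n=5$. Parentheses list the children of the preceding
word, and $w$ is underlined if $\st w$ is special.}
\label{tab:five}
\end{table}

\subsection{Hamilton Path}

\begin{theorem}\label{thm:cover}
For $n\ge4$, the cover $\Cover{n}$ consists of the two cycles
\[
X=A_k\,T(L_k)\,A_{k-1}\,T(L_{k-1})\cdots A_1\,T(L_1)
\quad\text{and}\quad
Y=U_1\,B_1\,U_2\,B_2\cdots U_k\,B_k .
\]
\end{theorem}

\begin{proof}
We apply \eqref{eq:orbit} with $v=K_i$, together with Lemma~\ref{lem:tour}. At
the end of $A_i$ the walk is diverted from $K_i\st$ to $e(L_i)$. It runs through
$T(L_i)$ and arrives at $e(K_{i-1})$, which starts $A_{i-1}$. At the end of
$B_{i-1}$ the walk is diverted from $e(K_{i-1})=e(c_2(K_i))$ to the next vertex
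in \eqref{eq:orbit}. It runs through $U_i$ and arrives at $K_i\st$, which starts
$B_i$. So $X$ and $Y$ are closed walks in $\Cover{n}$.

By Lemma~\ref{lem:core}, each word outside the core descends from exactly one of
the words $c_j(K_i)$ with $j\ne2$. Hence $X$ and $Y$ together list every vertex
exactly once.
\end{proof}

\begin{corollary}\label{cor:path}
$\Graph{n}$ has a Hamilton path for every $n\ge2$.
\end{corollary}

\begin{proof}
The cases $n\le3$ are in Section~\ref{sec:intro}. For $n\ge4$, traverse $X$ so as
to end at $\st K_k$, the last vertex of $A_k$. Then take the $\sigma$-edge to
$K_k\st$, the first vertex of $B_k$, and traverse $Y$.
\end{proof}

\subsection{Hamilton Cycle}

For $0\le j\le k$, let $h_j$ be the rotation of $0\,1\cdots k$ that ends in $j$.
The set of special vertices is $H=\{\st h_0,\ldots,\st h_k\}$, and $\gamma$ maps
\begin{equation}\label{eq:special}
\st h_k\;\mapsto\;\st h_{k-1}\;\mapsto\;\cdots\;\mapsto\;\st h_1\;\mapsto\;
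\st h_0\;\mapsto\;\st h_k .
\end{equation}

\begin{lemma}\label{lem:locate}
Let $n\ge5$. Then $\st h_j$ is on $T(L_j)$ for $1\le j\le k$, and $\st h_0$ is
on $Y$.
\end{lemma}

\begin{proof}
If $1\le j<k$, then $h_j=(j{+}1)\cdots k\;0\;1\cdots j$. Applying $\parent$ a
total of $k-2$ times moves $j+2,\ldots,j-1$ to the front in turn, which gives
$L_j$. Likewise, $k-1$ applications to $h_k=0\,1\cdots k$ move $1,\ldots,k-1$ to
the front, which gives $L_k$. So $h_j$ descends from $L_j$ for $1\le j\le k$.

The word $h_0=1\,2\cdots k\,0$ is not in the core, since $k\ge3$. The map
$\parent$ never moves $0$ to the front, so every $\parent^t(h_0)$ ends in $0$. No
$L_j$ ends in $0$, so $h_0$ descends from none of them. Therefore $\st h_0$ is
not on $X$.
\end{proof}

\begin{theorem}\label{thm:cycle}
$\Cycle{n}$ is a Hamilton cycle in $\Graph{n}$ for every odd $n\ge5$.
\end{theorem}

\begin{proof}
The set $H$ is disjoint from $M$, and $H\gamma=H$. So $\Cycle{n}$ is the cycle
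cover given by $f_{M\cup H}$. A walk in $\Cycle{n}$ follows $\Cover{n}$, except
that it is diverted by $\gamma$ whenever it is about to enter $H$. A cycle of
$\Cycle{n}$ that avoids $H$ would therefore be a cycle of $\Cover{n}$. Both $X$
and $Y$ meet $H$, so there is no such cycle. It remains to show that all the
special vertices lie on one cycle of $\Cycle{n}$.

By Theorem~\ref{thm:cover} and Lemma~\ref{lem:locate}, the cycle $X$ meets $H$ in
the cyclic order $\st h_k,\st h_{k-1},\ldots,\st h_1$, and $Y$ meets $H$ only in
$\st h_0$. This gives the second row below, where we omit $\st$. The third row
follows by applying \eqref{eq:special} to the second.
\[
\begin{array}{l|ccc}
\text{special vertex} & h_j\ \ (2\le j\le k) & h_1 & h_0\\ \hline
\text{next special vertex along }\Cover{n} & h_{j-1} & h_k & h_0\\
\text{next special vertex along }\Cycle{n} & h_{j-2} & h_{k-1} & h_k
\end{array}
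\]
The subscripts here are ordinary integers. Since $k$ is odd, the walk in
$\Cycle{n}$ from $\st h_k$ visits the special vertices in the order
\[
h_k,\ h_{k-2},\ \ldots,\ h_1,\quad h_{k-1},\ h_{k-3},\ \ldots,\ h_0 ,
\]
and this list contains all of them.
\end{proof}

Together with the cycle for $n=3$, this completes the proof of both results.

\section{Concluding Remarks}

The parity of $n$ enters only in the last sentence of the proof of
Theorem~\ref{thm:cycle}. For even $n\ge6$, the same table shows that $\Cycle{n}$
has two cycles, one through the $\st h_j$ with $j$ odd and one through those with
$j$ even.

Williams obtains his Hamilton path from a different cover
\cite[Definition~2]{Williams}, which is $\Cover{n}$ with $k^+=0$ in place of
$k^+=1$. Our argument handles it too. Section~\ref{sec:tours} applies unchanged.
Now $k+1$ applications of $\parent$ move every symbol to the front. So the core
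consists of the rotations $K_i=i\,(i{-}1)\cdots(i{+}1)$ of $k\cdots1\,0$, with
arithmetic modulo $k+1$, and $c_1(K_i)=K_{i-1}$. Let $A_i$ be the path
$e(K_i),\st K_i$, let $B_i$ be the rest of that necklace, and let $U_i$ be the
concatenation of the tours of $c_2(K_i),\ldots,c_k(K_i)$. As in the proof of
Theorem~\ref{thm:cover}, the cover consists of the two cycles
$A_kA_{k-1}\cdots A_0$ and $U_0B_0\cdots U_kB_k$. This is
\cite[Theorem~1]{Williams}, and joining the cycles by the $\sigma$-edge out of
$\st K_k$ gives the path of \cite[Definition~3]{Williams}.

\end{document}
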